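\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Der}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cogen}{Cogen}

\begin{document}

\title{A diagonal argument for cotilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}oupek and \v{S}\v{t}ov\'{\i}\v{c}ek proved that the tilt of a Grothendieck category at a torsion pair with generating torsion-free class is a Grothendieck category exactly when it has an injective cogenerator, and exactly when the torsion pair comes from a cotilting object. We give a short proof. The hard step, that cotilting classes are closed under direct limits, is deduced from Cantor's theorem, with no cardinal arithmetic and no passage to modules. The axioms of a Grothendieck category are then checked directly in the tilt. Pure-injectivity of cotilting objects and the characterization of cotilting classes follow as well.
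\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

One of the basic constructions of tilting theory, due to Happel, Reiten and Smal\o{}~\cite{HRS}, produces from a torsion pair $(\cT,\cF)$ in an abelian category $\cA$ a new abelian category $\cH$ inside the derived category $\Der(\cA)$. Good properties of $\cA$ need not survive this process, which raises a natural question: if $\cA$ is a Grothendieck category, when is $\cH$ one too?

Suppose that $\cF$ contains a generator. The main theorem of \v{C}oupek and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem~4.5]{CS} says that it is then necessary and sufficient for $\cH$ to have an injective cogenerator, or equivalently for $\cF$ to be the class cogenerated by a cotilting object. The purpose of this note is to give a simpler proof of that theorem in its full generality (Theorem~\ref{thm:main}).

\smallskip

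The proof in~\cite{CS} has two substantial parts. The first shows that a cotilting class is closed under direct limits, so that cotilting objects are pure-injective. It passes to modules by the Gabriel--Popescu theorem, reduces the problem to reduced powers, imports from~\cite{St06} an exact sequence which exists for specially chosen cardinals, and ends with an estimate of cardinalities. This follows the proofs for modules by Bazzoni~\cite{Baz} and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{St06}, which rest on a counting method of Hunter~\cite{Hun}. The second part uses pure-injectivity to identify $\cH$ with a Gabriel quotient of a functor category.

There are other ways to do the second part. Parra and Saor\'{\i}n \cite{PS15}, \cite[Theorem~1.2]{PS16} proved, for any torsion pair in $\cA$, that $\cH$ is a Grothendieck category if and only if $\cF$ is closed under direct limits. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{PoSt} derived exactness of direct limits from pure-injectivity of an injective cogenerator. We refer to~\cite{PS20} for a survey and to~\cite[Theorem~A]{PSV} for an extension to cosilting objects. Both criteria need the first part as an input, and the earlier proofs of that part known to us all use the counting method.

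\smallskip

Our main contribution is a direct proof of the first part (Proposition~\ref{prop:diagonal}). Let $C$ be a cotilting object and $P$ the direct limit of a chain in its cotilting class $\cF$. As in the earlier proofs, we look for an exact sequence
\[ 0 \longrightarrow D \longrightarrow E \longrightarrow P^{\oplus S} \longrightarrow 0 \]
with $E\in\cF$. The new point is a one-line recursive definition of $D$ for which the index set $S$ is $\Hom_\cA(D,C)$ itself. The connecting map is then a surjection from $S$ onto $\Ext^1_\cA(P,C)^{\times S}$, and Cantor's theorem forces $\Ext^1_\cA(P,C)=0$. No cardinal has to be chosen or estimated, and the construction takes place in $\cA$.

For the second part we do not quote either of the criteria above. Instead we verify the lattice form of the axiom AB5 in $\cH$ by taking the direct limit of one system of short exact sequences in $\cF$ (Proposition~\ref{prop:grothendieck}). Neither purity nor the derived equivalence between $\cA$ and $\cH$ enters. The same arguments also give \cite[Theorems~3.9 and~3.10]{CS}, the latter without any theorem on the existence of covers.

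No result of~\cite{CS} is used in our proofs. What we quote are standard facts on Grothendieck categories and t-structures, stated in Section~\ref{sec:prelim} and at the beginning of Section~\ref{sec:tilt}. The applications to Noetherian schemes in~\cite{CS} are not revisited.

\section{Torsion pairs and cotilting objects}
\label{sec:prelim}

This section fixes the terminology and lists the background that we need. A \emph{Grothendieck category} is a cocomplete abelian category with exact direct limits and a generator, or equivalently a set of generators. It is complete and well-powered, and it has an injective cogenerator \cite[Chapters~IV and~X]{Ste}. An object $W$ of an abelian category is an \emph{injective cogenerator} if $\Hom(-,W)$ is exact and faithful.

From now on $\cA$ is a Grothendieck category, and all classes of objects are closed under isomorphisms. We write $X^{\oplus I}$ and $X^{\times I}$ for the direct sum and the product of copies of $X$ indexed by a set $I$. Computing with an injective resolution of $C$, one obtains for all $P,C\in\cA$ an isomorphism
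\begin{equation}\label{eq:ext}
\Ext^1_\cA(P^{\oplus I},C)\simeq\Ext^1_\cA(P,C)^{\times I}.
\end{equation}

\begin{deff}[\cite{Dic}]
A \emph{torsion pair} in $\cA$ consists of classes $\cT$ and $\cF$ such that $\Hom_\cA(\cT,\cF)=0$ and every $A\in\cA$ has a subobject $T\in\cT$ with $A/T\in\cF$.
\end{deff}

The class $\cT$ is closed under direct sums, and $\cF$ is closed under subobjects, extensions and products. Since a direct sum in $\cA$ embeds into the corresponding product, $\cF$ is also closed under direct sums. In particular, if $\cF$ contains a generator, then every object of $\cA$ is a quotient of an object of $\cF$.

For $C\in\cA$, let $\Cogen(C)$ be the class of subobjects of the products $C^{\times I}$, and let ${^\perp C}=\{A\in\cA\mid\Ext^1_\cA(A,C)=0\}$. Both classes are always formed in $\cA$.

\begin{deff}[{\cite[Definition~2.4]{CS}}]
We call $C\in\cA$ a \emph{cotilting object} if the classes $\Cogen(C)$ and ${^\perp C}$ coincide and contain a generator of $\cA$. This common class is the \emph{cotilting class} of $C$.
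\end{deff}

We will use two classical facts about direct limits. The first follows by induction on the size of the index set from Iwamura's lemma, which writes an infinite directed set as the union of a well-ordered chain of directed subsets of smaller size.

\begin{lem}[{\cite[Lemma~1.6 and the proof of Corollary~1.7]{AR}}]\label{lem:chains}
A class of objects of $\cA$ which is closed under direct limits indexed by limit ordinals is closed under all direct limits.
\end{lem}

\begin{lem}[{\cite[Proposition~V.1.1]{Ste}}]\label{lem:AB5}
Direct limits are exact in a cocomplete abelian category if and only if
\[ \sum_i (X_i\cap Y)=\Big(\sum_i X_i\Big)\cap Y \]
for every object $X$, every subobject $Y\subseteq X$ and every directed family of subobjects $X_i\subseteq X$.
\end{lem}

\section{Direct limits in cotilting classes}
\label{sec:limits}

Here we prove that cotilting classes are closed under direct limits. The work is done by the following proposition, in which $C$ need not be cotilting.

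\begin{prop}\label{prop:diagonal}
Let $\cF\subseteq\cA$ be a class closed under products and subobjects, and let $C\in\cA$ satisfy $\cF\subseteq{^\perp C}$. Let $(F_\alpha,\ f_{\beta\alpha}\colon F_\alpha\to F_\beta\mid\alpha\le\beta<\kappa)$ be a direct system in $\cF$ indexed by a limit ordinal $\kappa$. Then $P=\varinjlim F_\alpha$ belongs to ${^\perp C}$.
\end{prop}

\begin{proof}
Define objects $D_\alpha$ and sets $S_\alpha$ by recursion on $\alpha<\kappa$:
\begin{equation}\label{eq:recursion}
D_\alpha=\prod_{\beta<\alpha}F_\beta^{\times S_\beta},
\qquad
S_\alpha=\Hom_\cA(D_\alpha,C).
\end{equation}
The $D_\alpha$ form an ascending chain of direct summands of $N=\prod_{\beta<\kappa}F_\beta^{\times S_\beta}\in\cF$. Let $D\subseteq N$ be their union, so that
\[ N/D=\varinjlim_{\alpha<\kappa} N/D_\alpha,
\qquad\text{where}\quad
N/D_\alpha=\prod_{\alpha\le\beta<\kappa}F_\beta^{\times S_\beta}. \]
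Put $S=\Hom_\cA(D,C)$, and for $s\in S$ let $s_\alpha\in S_\alpha$ be the restriction of $s$ to $D_\alpha$. If $s\ne s'$, then $s_\alpha\ne s'_\alpha$ for some $\alpha$, and hence for all larger $\alpha$.

We claim that $P^{\oplus S}$ embeds into $N/D$. Define
\[ u_\alpha\colon F_\alpha^{\oplus S}\longrightarrow\prod_{\alpha\le\beta<\kappa}F_\beta^{\times S_\beta}=N/D_\alpha \]
by its matrix: the entry from the summand indexed by $s\in S$ to the factor indexed by $(\beta,t)$, where $t\in S_\beta$, is $f_{\beta\alpha}$ if $t=s_\beta$ and is zero otherwise. Since $f_{\beta\alpha'}f_{\alpha'\alpha}=f_{\beta\alpha}$ for $\alpha\le\alpha'\le\beta$, the $u_\alpha$ form a morphism of direct systems. Let $u\colon P^{\oplus S}\to N/D$ be its direct limit.

Let $J\subseteq S$ be finite. For all sufficiently large $\alpha$, the elements $s_\alpha$ with $s\in J$ are pairwise distinct. The projection onto the factors indexed by $(\alpha,s_\alpha)$, $s\in J$, is then a left inverse of the restriction of $u_\alpha$ to $F_\alpha^{\oplus J}$. As direct limits are exact in $\cA$, the restriction of $u$ to $P^{\oplus J}$ is a monomorphism. Taking the direct limit over all $J$ shows that $u$ is a monomorphism, as claimed.

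Let $E\subseteq N$ be the preimage of the image of $u$. Then $E\in\cF\subseteq{^\perp C}$ and there is an exact sequence
\begin{equation}\label{eq:tree}
0\longrightarrow D\longrightarrow E\longrightarrow P^{\oplus S}\longrightarrow 0.
\end{equation}
Applying $\Hom_\cA(-,C)$ and using~\eqref{eq:ext}, we obtain a surjection
\[ S=\Hom_\cA(D,C)\longrightarrow\Ext^1_\cA(P,C)^{\times S}. \]
By Cantor's theorem, a set $S$ cannot be mapped onto $X^{\times S}$ if the set $X$ has at least two elements. Therefore $\Ext^1_\cA(P,C)=0$.
\end{proof}

\begin{rem}
Sequences of the shape~\eqref{eq:tree} are the common tool of \cite{Baz,St06,CS}. Versions of $E$ built from a direct system are known as tree modules; see \cite{SlT}, \cite[\S3]{Sar} and the survey~\cite{Trl}. On each summand, $u$ is the usual embedding of a direct limit into a reduced product, as in~\cite[Theorem~3.3.2]{Pre}. In the counting arguments, the tree or almost disjoint family is obtained from a cardinal $\lambda$ with suitable arithmetic, and one then proves that $\lvert\Hom(D,C)\rvert\le 2^\lambda=\lvert S\rvert$. The recursion~\eqref{eq:recursion} replaces both steps: the sets $S_\alpha$ are the levels of a tree whose cofinal branches are the morphisms $D\to C$.
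\end{rem}

This gives \cite[Theorem~3.9]{CS} at once. Only the first assertion is needed later.

\begin{thm}\label{thm:limits}
The cotilting class $\cF$ of a cotilting object $C\in\cA$ is closed under direct limits. Moreover, $C$ is pure-injective, in the sense that every morphism $C^{\oplus I}\to C$ extends to $C^{\times I}$.
\end{thm}

\begin{proof}
The class $\cF=\Cogen(C)$ is closed under products and subobjects, and it equals ${^\perp C}$. So the first assertion follows from Proposition~\ref{prop:diagonal} and Lemma~\ref{lem:chains}. In particular, ${^\perp C}$ contains $C^{\times I}/C^{\oplus I}=\varinjlim_J C^{\times(I\setminus J)}$, where $J$ ranges over the finite subsets of $I$. This yields the second assertion.
\end{proof}

\section{The tilted category}
\label{sec:tilt}

We now pass to the tilt. Throughout the section, $(\cT,\cF)$ is a torsion pair in $\cA$ such that $\cF$ contains a generator $G$. We identify $\cA$ with the full subcategory of $\Der(\cA)$ formed by the complexes with cohomology only in degree zero. Recall that $\Der(\cA)$ has direct sums and that they are computed termwise \cite[Tag~07D9]{Sta}.

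\begin{deff}[\cite{HRS}]
The \emph{HRS-tilted category} is the full subcategory
\[ \cH=\{X\in\Der(\cA)\mid H^0(X)\in\cF,\ H^1(X)\in\cT,\ H^n(X)=0\text{ for }n\ne0,1\}. \]
\end{deff}

Like $\cA$, the category $\cH$ is the heart of a t-structure \cite[Proposition~I.2.1]{HRS}. A heart is an abelian category, and a sequence $0\to X\to Y\to Z\to0$ in it is exact if and only if it can be completed to a distinguished triangle $X\to Y\to Z\to\Sigma X$ \cite[Th\'eor\`eme~1.3.6]{BBD}.

Note that $\cF$ is a full subcategory of both $\cA$ and $\cH$. The next lemma compares the two embeddings. Its content is well known (cf.\ \cite{HRS,CGM,PS15}), and the proof is included for completeness.

\begin{lem}\label{lem:heart}
The following hold.
\begin{enumerate}[(a)]
\item A sequence $0\to F'\to F\to F''\to0$ with all terms in $\cF$ is exact in $\cA$ if and only if it is exact in $\cH$.
\item The class $\cF$ is closed under quotients in $\cH$.
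\item Every $X\in\cH$ fits into an exact sequence $0\to X\to F^0\to F^1\to0$ in $\cH$ with $F^0,F^1\in\cF$.
\item The category $\cH$ is cocomplete. If the direct limit in $\cA$ of a direct system in $\cF$ belongs to $\cF$, then it is also the direct limit in $\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Either condition says that the sequence can be completed to a distinguished triangle.

(b) If $0\to X\to F\to Z\to0$ is exact in $\cH$ with $F\in\cF$, then the exact sequence $0=H^1(F)\to H^1(Z)\to H^2(X)=0$ shows that $Z\simeq H^0(Z)\in\cF$.

(c) By truncation, $X$ is represented by a complex $A^0\to A^1$ in degrees $0$ and $1$. Choose an epimorphism $F^1\to A^1$ in $\cA$ with $F^1\in\cF$, and let $F^0=A^0\times_{A^1}F^1$. The complex $F^0\to F^1$ is quasi-isomorphic to $A^0\to A^1$. Its differential has kernel $H^0(X)\in\cF$ and image contained in $F^1$, so $F^0\in\cF$. The triangle $X\to F^0\to F^1\to\Sigma X$ gives the required sequence.

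(d) Cohomology commutes with direct sums, and $\cT$ and $\cF$ are closed under them. So $\cH$ is closed under direct sums in $\Der(\cA)$. Hence $\cH$ is cocomplete, and direct sums of objects of $\cF$ are the same in $\cA$ and in $\cH$. In both categories, the direct limit of a system $(F_i)$ in $\cF$ is therefore the cokernel of the same morphism $g\colon\bigoplus_{i\le j}F_i\to\bigoplus_iF_i$. The kernel and the image of $g$ in $\cA$ lie in $\cF$. If its cokernel in $\cA$ does too, then two applications of (a) show that this is also its cokernel in $\cH$.
\end{proof}

The following statement is due to Parra and Saor\'{\i}n~\cite{PS15}, who later removed the assumption that $\cF$ contains a generator~\cite{PS16}. With that assumption there is a short proof, because a question on subobjects in $\cH$ can be turned into one on quotients, and these lie in $\cF$. The generators are found by the familiar device of exhausting a complex by small subcomplexes (cf.\ \cite{CGM,PS15}).

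\begin{prop}\label{prop:grothendieck}
If $\cF$ is closed under direct limits in $\cA$, then $\cH$ is a Grothendieck category.
\end{prop}

\begin{proof}
The category $\cH$ is cocomplete by Lemma~\ref{lem:heart}(d). We check the condition of Lemma~\ref{lem:AB5} for subobjects $Y,X_i\subseteq X$ in $\cH$. After enlarging $X$ by Lemma~\ref{lem:heart}(c), we may assume that $X\in\cF$. Consider the direct system of canonical exact sequences in $\cH$,
\[ 0\longrightarrow X/(X_i\cap Y)\longrightarrow X/X_i\oplus X/Y\longrightarrow X/(X_i+Y)\longrightarrow0. \]
By parts (b) and (a) of Lemma~\ref{lem:heart}, these sequences have terms in $\cF$ and are exact in $\cA$. Their direct limit in $\cA$ is thus a short exact sequence with terms in $\cF$. By parts (a) and (d), it is exact in $\cH$ and is also the direct limit in $\cH$. Since direct limits commute with cokernels, this says that the canonical morphism
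\[ X\Big/\sum_i(X_i\cap Y)\longrightarrow \Big(X\Big/\sum_iX_i\Big)\oplus X/Y \]
is a monomorphism in $\cH$. Hence $\sum_i(X_i\cap Y)=(\sum_iX_i)\cap Y$, and direct limits are exact in $\cH$.

It remains to find a set of generators. Let $\cS$ be the class of those objects of $\cF$ which are quotients in $\cA$ of $G^{\oplus n}$ for some finite $n$. It has only a set of isomorphism classes. By Lemma~\ref{lem:heart}(c), any $X\in\cH$ is the kernel in $\cH$ of a morphism $d\colon F^0\to F^1$ in $\cF$. Working in $\cA$, consider the pairs of subobjects $U^0\subseteq F^0$, $U^1\subseteq F^1$ with $U^0,U^1\in\cS$ and $d(U^0)\subseteq U^1$. They form a directed set, and they exhaust $F^0$ and $F^1$ because $G$ is a generator. So $d$ is the direct limit of its restrictions $U^0\to U^1$ in $\cA$, and by Lemma~\ref{lem:heart}(d) also in $\cH$. As direct limits are exact in $\cH$, the object $X$ is the direct limit of the kernels in $\cH$ of these restrictions. Thus the kernels in $\cH$ of morphisms between objects of $\cS$ generate $\cH$, and up to isomorphism they form a set.
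\end{proof}

We are ready for the main theorem. The equivalence of the first three conditions is \cite[Theorem~4.5]{CS}, and that of the last two is \cite[Theorem~3.10]{CS}. The implication (2)$\Rightarrow$(3) is formal; for related arguments see \cite{CGM}, \cite[Proposition~4.4]{CS} and~\cite[\S3]{PS20}.

\begin{thm}\label{thm:main}
Let $(\cT,\cF)$ be a torsion pair in a Grothendieck category $\cA$, with HRS-tilted category $\cH$. If $\cF$ contains a generator of $\cA$, then the following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\cH$ is a Grothendieck category.
\item $\cH$ has an injective cogenerator.
\item There is a cotilting object $C\in\cA$ with $\cF=\Cogen(C)={^\perp C}$.
\item $\cF$ is closed under direct limits in $\cA$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) Every Grothendieck category has an injective cogenerator.

(2)$\Rightarrow$(3) Let $C$ be an injective cogenerator of $\cH$. By Lemma~\ref{lem:heart}(c), it is a direct summand of an object of $\cF$, so $C\in\cF$. An exact sequence $0\to C\to E\to F\to0$ in $\cA$ with $F\in\cF$ has all its terms in $\cF$. It is therefore exact in $\cH$, and so it splits. This proves
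\[ \Cogen(C)\subseteq\cF\subseteq{^\perp C}. \]

Now let $A\in{^\perp C}$, and choose an exact sequence $0\to F'\overset{j}\to F\to A\to0$ in $\cA$ with $F,F'\in\cF$. The map $\Hom(j,C)$ is surjective because $\Ext^1_\cA(A,C)=0$. Since $\Hom_\cH(-,C)$ is faithful, $j$ is a monomorphism in $\cH$. Its cokernel in $\cH$ lies in $\cF$ by Lemma~\ref{lem:heart}(b), and is then isomorphic to $A$ by Lemma~\ref{lem:heart}(a). Hence $A\in\cF$.

Let $k\colon K\to A$ be the kernel in $\cA$ of the canonical morphism $A\to C^{\times\Hom(A,C)}$. Then $k$ is a morphism in $\cF\subseteq\cH$ with $\Hom(k,C)=0$. Faithfulness gives $k=0$, so $A\in\Cogen(C)$. Thus the three classes coincide, and $C$ is cotilting because $\cF$ contains a generator.

(3)$\Rightarrow$(4) This is Theorem~\ref{thm:limits}.

(4)$\Rightarrow$(1) This is Proposition~\ref{prop:grothendieck}.
\end{proof}

\end{document}
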